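\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\def\CC{{\mathbb C}}\def\QQ{{\mathbb Q}}\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}\def\VV{{\mathbb V}}
\def\Dcal{{\mathcal D}}\def\Ocal{{\mathcal O}}\def\Vcal{{\mathcal V}}
\def\Mcal{{\mathcal M}}\def\Nscr{{\mathscr N}}\def\Tscr{{\mathscr T}}
\def\Gbold{{\mathbf G}}\def\Mbold{{\mathbf M}}
\def\afrak{{\mathfrak a}}\def\cfrak{{\mathfrak c}}\def\gfrak{{\mathfrak g}}
\def\hfrak{{\mathfrak h}}\def\mfrak{{\mathfrak m}}\def\nfrak{{\mathfrak n}}
\def\bs{\backslash}
\newcommand\der{{\mathrm{der}}}
\newcommand\ad{{\mathrm{ad}}}
\newcommand\sm{{\mathrm{sm}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{plain}
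\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-factor special subvarieties via monodromy]{On the finiteness of maximal non-factor special subvarieties: a proof by monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a polarized variation of integral Hodge structure over a smooth complex quasi-projective variety. J.~Chen proved that its non-factor special subvarieties of Shimura type with dominant period map fill out a finite union of special subvarieties. We give a short proof of this theorem, based on the algebraicity of the Hodge filtration and on Andr\'e's monodromy theorem. It uses no ergodic theory, no o-minimality and no functional transcendence.
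\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The Andr\'e--Oort problem for a subvariety of a Shimura variety has an arithmetic part, about CM points, and a geometric part, about special subvarieties of positive dimension. Clozel and Ullmo \cite{CU05} and Ullmo \cite{Ul07} approached the geometric part through homogeneous dynamics. They obtained finiteness theorems for strongly special subvarieties and then for \emph{non-factor} ones, that is, those which are not a fibre of a product. Klingler \cite{Kl17} extended the problem to arbitrary variations of Hodge structure, and Chen \cite{Ch20} extended Ullmo's theorem accordingly. The aim of this paper is to prove Chen's theorem by a direct local argument.

\subsection{Special subvarieties}
Throughout, $S$ is a smooth irreducible complex quasi-projective variety and $\VV$ is a polarized variation of integral Hodge structure ($\ZZ$-VHS) on $S$. Every closed irreducible subvariety $Z\subset S$ has a generic Mumford--Tate group $\Gbold_Z$ and a generic Hodge datum $(\Gbold_Z,\Dcal_Z^+)$; see Section \ref{sec:hodge}.

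\begin{definition}\label{def:special}
The subvariety $Z$ is \emph{special} if no strictly larger closed irreducible subvariety has the same generic Mumford--Tate group. It is \emph{of Shimura type} if $(\Gbold_Z,\Dcal_Z^+)$ is a Shimura datum. In that case the period map is an algebraic morphism from a finite \'etale cover of $Z^\sm$ to a connected Shimura variety $\Gamma_Z\bs\Dcal_Z^+$, and $Z$ \emph{has dominant period map} if this morphism is dominant.
\end{definition}

The definition of a non-factor subvariety is recalled in Section \ref{sec:NF}.

\subsection{Statements of the main results}
Let $\Nscr$ be the set of special subvarieties of $S$ that are non-factor, are of Shimura type and have dominant period map.

\begin{theorem}[{Chen \cite[Theorem 1.7]{Ch20}}]\label{thm:main}
The set $\bigcup_{Z\in\Nscr}Z$ is a finite union of special subvarieties. More precisely, every irreducible component of its Zariski closure belongs to $\Nscr$.
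\end{theorem}

\begin{corollary}[{\cite[Corollary 1.8]{Ch20}}]\label{cor:main}
If $\bigcup_{Z\in\Nscr}Z$ is Zariski dense in $S$, then $S$ itself is of Shimura type and has dominant period map.
\end{corollary}

\begin{remark}
Chen derives Theorem \ref{thm:main} from the definability of period maps \cite{BKT} and from an equidistribution theorem, which rests on work of Ratner, Mozes--Shah and Dani--Margulis. We neither use nor reprove the equidistribution theorem.
\end{remark}

\begin{remark}
Later work treats more general subvarieties, with other substantial tools. Chen, Richard and Ullmo \cite[Appendix]{RU} combine dynamics with o-minimality. Baldi, Klingler and Ullmo \cite{BKU} use o-minimality and the Ax--Schanuel theorem for period maps. The approach closest to ours is that of Baldi and Urbanik \cite{BU}. It avoids dynamics and o-minimality, but needs a version in families of the Ax--Schanuel theorem of \cite{BCFN}, and the fact that weakly special subvarieties form countably many algebraic families. For strongly special subvarieties of Shimura varieties there is also Daw's proof \cite{Daw}, by Prasad's volume formula and Hecke correspondences. None of these tools is needed below, and neither is the Cattani--Deligne--Kaplan theorem.
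\end{remark}

\subsection{Strategy of the proof}
Let $T$ be a component of the Zariski closure in Theorem \ref{thm:main}, and let $Z\in\Nscr$ pass through a sufficiently general point of $T$. Locally, the period image of $T$ is a submanifold $X$ of a flag variety. The period image of $Z$ is an open piece $Y^\circ\subset X$ of an orbit of the algebraic monodromy group $H$ of $Z$. We study the germ at the identity of
\[
\Omega=\{g\in\GL(V_\CC)\ :\ gY^\circ\subset X\}.
\]
\begin{enumerate}
\item Continuation along loops in $Z$ shows that this germ is invariant under conjugation by the monodromy of $Z$. The stabilizer of an analytic germ is Zariski closed, so the germ is invariant under conjugation by $H$.
\item Containing a translate of $Y^\circ$ is an algebraic condition on the frame bundle of $T$. Since our point is general, the translates $gY^\circ$, $g\in\Omega$, cover an open subset of $X$.
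\end{enumerate}
One differentiation now shows that $\Lie H$ is tangent to $X$. The same is then true of its conjugates under the monodromy of $T$. Because $Z$ is non-factor, these span all tangent directions of $\Dcal_T^+$. Thus $X$ is open in $\Dcal_T^+$, and the theorem follows.

Several ingredients come from earlier work. Conditions on local period maps are made algebraic through jets and frame bundles in \cite{Ur,BD,BU}. Finitely many families of translates of homogeneous subvarieties are used in \cite{Ul14}. Deforming a subvariety of the flag variety, and then showing that a stabilizer is normalized by monodromy, is a pattern from \cite{Mok,MPT}. Passing to a Zariski closure through the action on jets is familiar from the theory of rigid geometric structures \cite{Gr}. The step that I have not found in the literature on this problem is (1). It uses the monodromy of the \emph{small} variety $Z$, and it replaces both Ratner's theorem and Ax--Schanuel.

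Section \ref{sec:hodge} collects the Hodge theory that we use, and Section \ref{sec:NF} translates the non-factor condition into Lie algebra terms. Sections \ref{sec:proof} and \ref{sec:key} contain the proof.

\medskip
\textbf{\textit{Notations}}. Boldface letters denote algebraic groups over $\QQ$, and gothic letters denote complexified Lie algebras. The superscripts $\der$ and $\ad$ indicate derived and adjoint groups, and $+$ indicates a connected component in the real topology. If $y$ is a flag in a complex vector space and $\xi$ is an endomorphism of that space, then $\xi\cdot y$ is the tangent vector $\frac{d}{d\tau}\big|_{\tau=0}e^{\tau\xi}y$. We write $(Y,y)$ for the germ of $Y$ at $y$. Topological terms refer to the classical topology unless Zariski is mentioned.

\section{Some results from Hodge theory}\label{sec:hodge}

\subsection{Hodge data and period maps}
On the universal cover $\tilde S$, the local system $\VV_\QQ$ is constant, with fibre $V$ say. Each $t\in\tilde S$ defines a Hodge structure $h_t:\mathbb S\to\GL(V_\RR)$. The Hodge filtrations give a holomorphic, monodromy-equivariant map
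\[
\varphi:\tilde S\longrightarrow\Fl
\]
to the variety of filtrations of $V_\CC$ with the given Hodge numbers. We use the same notation over any other smooth base.

Let $Z\subset S$ be closed and irreducible. Choose a \emph{lift} $\tilde Z$, meaning an irreducible analytic component of the preimage of $Z$ in $\tilde S$. Then $\Gbold_Z$ is the smallest $\QQ$-subgroup of $\GL(V)$ through which all $h_t$, $t\in\tilde Z$, factor. It is connected and reductive, and it is the Mumford--Tate group of $h_t$ for very general $t\in\tilde Z$. The $h_t$, $t\in\tilde Z$, lie in a single $\Gbold_Z(\RR)^+$-conjugacy class $\Dcal_Z^+$. The Hodge filtration identifies $\Dcal_Z^+$ with an open subset of a closed orbit of $\Gbold_Z(\CC)$ in $\Fl$. The centre acts trivially on this orbit, so it is also an orbit of $\Gbold_Z^\der(\CC)$.

Changing the lift conjugates these objects by monodromy. When $Z\subset T$ we take nested lifts, so that $\Gbold_Z\subset\Gbold_T$ and $\Dcal_Z^+\subset\Dcal_T^+$. We write $(\Gbold,\Dcal^+)$ for the datum of $S$.

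The datum of $Z$ is a Shimura datum when the Hodge structure on $\gfrak_Z$ is of type $\{(-1,1),(0,0),(1,-1)\}$ and $h_t$ projects nontrivially to each $\QQ$-simple factor of $\Gbold_Z^\ad$. The second condition always holds, by minimality of $\Gbold_Z$. For $Z$ of Shimura type, the following are equivalent, by generic smoothness and Sard's theorem on a resolution of $Z$:
\begin{itemize}
\item[--] the period map of $Z$ is dominant;
\item[--] $\varphi(\tilde Z)$ has nonempty interior in $\Dcal_Z^+$;
\item[--] $\varphi:\tilde Z\to\Dcal_Z^+$ is a submersion over a dense Zariski open subset of $Z^\sm$.
\end{itemize}

\subsection{Algebraicity and monodromy}
We use two classical theorems about a $\ZZ$-VHS on a smooth connected quasi-projective variety.

\begin{theorem}[{Griffiths; see \cite[Theorem 4.13]{Sch73}}]\label{thm:alg}
The associated holomorphic vector bundle $\Vcal$ has an algebraic structure for which the flat connection $\nabla$ and the Hodge filtration $F^\bullet$ are algebraic.
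\end{theorem}

The differential of $\varphi$ is induced by $\nabla$. Hence it attains its maximal rank over a dense Zariski open subset of the base.

The \emph{algebraic monodromy group} is the identity component of the Zariski closure of the monodromy group.

\begin{theorem}[{Andr\'e \cite[\S5, Theorem 1 and \S6, Proposition 2]{An92}}]\label{thm:andre}
The algebraic monodromy group is a normal subgroup of the derived group of the generic Mumford--Tate group. It equals this derived group if some fibre is CM, that is, has commutative Mumford--Tate group.
\end{theorem}

\begin{corollary}\label{cor:mono}
Let $Z$ be of Shimura type with dominant period map. Then every dense Zariski open subset of $Z^\sm$ has algebraic monodromy group $\Gbold_Z^\der$.
\end{corollary}

\begin{proof}
Its period image contains a nonempty open subset of $\Dcal_Z^+$, and CM points are dense in $\Dcal_Z^+$ (see for instance \cite[3.16(b)]{MO}).
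\end{proof}

\subsection{Finiteness of the types of orbits}
Let $\Tscr$ be the set of pairs $(H,y)$, where $H\subset\GL(V_\CC)$ is a connected semisimple subgroup and $y\in\Fl$ is the filtration defined by a cocharacter that normalizes $H$. Using the Hodge cocharacter, we see that $(\Gbold_Z^\der(\CC),y)\in\Tscr$ for every $Z$ and every $y\in\Dcal_Z^+$.

\begin{lemma}\label{lem:types}
The group $\GL(V_\CC)$ has finitely many orbits in $\Tscr$.
\end{lemma}

\begin{proof}
Up to isomorphism there are finitely many complex semisimple Lie algebras of bounded dimension, and each has finitely many representations of dimension $\dim V$. So there are finitely many $H$ up to conjugacy.

Fix $H$, a maximal torus of its normalizer, and a basis diagonalizing this torus. Any cocharacter of the normalizer can be conjugated into the torus by an element of the normalizer. It is then determined by its weights on the basis. For the cocharacters in question, these weights lie in the finite set of indices at which the filtrations in $\Fl$ jump.
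\end{proof}

\section{Non-factor special subvarieties}\label{sec:NF}

Fix an arithmetic subgroup $\Gamma\subset\Gbold(\QQ)$ preserving $\Dcal^+$. Let $W_Z$ be the image of $\Dcal_Z^+$ in the connected Hodge variety $\Gamma\bs\Dcal^+$.

\begin{definition}[{\cite{Ul07}, \cite[Definition 4.1]{Ch20}}]\label{def:NF}
We call $Z$ a \emph{factor} if $W_Z$ is the image of a fibre $W_1\times\{x\}$ under a finite morphism of connected Hodge varieties $W_1\times W_2\to\Gamma\bs\Dcal^+$ with $\dim W_2>0$. Otherwise $Z$ is \emph{non-factor}.
\end{definition}

As usual, a connected Hodge variety is identified with that of its adjoint datum. Thus $W_i=\Gamma_i\bs\Dcal_i^+$, and the morphism comes from a morphism of Hodge data $\rho:(\Gbold',\Dcal'^+)\to(\Gbold,\Dcal^+)$ whose source has adjoint datum $(\Gbold_1\times\Gbold_2,\Dcal_1^+\times\Dcal_2^+)$.

Let $\cfrak_Z$ be the centralizer of $\gfrak_Z^\der$ in $\gfrak$. It is normalized by $\Gbold_Z$. So each $h\in\Dcal_Z^+$ gives it a Hodge structure, whose type does not depend on $h$. The following criterion is well known for Shimura varieties \cite{Ul07}, and one direction is in \cite[Proposition 4.4]{Ch20}. We prove both directions.

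\begin{lemma}\label{lem:NF}
The subvariety $Z$ is non-factor if and only if $\cfrak_Z$ is of type $(0,0)$. In particular, if $Z\subset T$ and $Z$ is non-factor, then so is $T$.
\end{lemma}

\begin{proof}
Suppose that $\cfrak_Z$ is not of type $(0,0)$, and let $h\in\Dcal_Z^+$. Let $\Gbold'$ be the identity component of the normalizer of $\Gbold_Z^\der$ in $\Gbold$. It is reductive, contains $\Gbold_Z$, and has Lie algebra $\gfrak_Z^\der\oplus\cfrak_Z$. The domain $\Gbold'(\RR)^+h$ of the resulting Hodge subdatum splits accordingly as $\Dcal_Z^+\times\Dcal_2^+$. Here $\Dcal_Z^+$ is the fibre through $h$, and $\dim\Dcal_2^+=\dim\cfrak_Z/F^0\cfrak_Z>0$. Divide the two factors by sufficiently small arithmetic groups. An inclusion of Hodge data induces a finite morphism of Hodge varieties, so $Z$ is a factor.

Conversely, suppose that $Z$ is a factor, with $\rho$ as above, and lift $x$ to $\Dcal_2^+$. The $\Gamma$-translates of the $\sigma$-compact set $A=\rho(\Dcal_1^+\times\{x\})$ cover $\Dcal_Z^+$. By Baire's theorem, after conjugating $\rho$ by an element of $\Gamma$, the set $A$ contains a nonempty open subset of $\Dcal_Z^+$. Choose $h$ in this subset with Mumford--Tate group $\Gbold_Z$. Then $\Gbold_Z\subset\rho(\Gbold')$. So $\Gbold_Z$ acts on the rational subspace $\afrak=d\rho(\gfrak_2)$, where $\gfrak_2$ is viewed as an ideal of $\gfrak'$.

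All points of $A$ induce the same Hodge structure on $\afrak$, and $ghg^{-1}\in A$ for $g\in\Gbold_Z(\RR)$ near $1$. Hence the action of $h$ on $\afrak$ factors through the centre of the image of $\Gbold_Z$ in $\GL(\afrak)$. This centre is defined over $\QQ$, so it is the whole image, by the choice of $h$. Therefore $\Gbold_Z^\der$ acts trivially on $\afrak$, that is, $\afrak\subset\cfrak_Z$. If $\afrak$ were of type $(0,0)$, our finite morphism would contract the fibres $\{w\}\times W_2$, which is impossible. So $\cfrak_Z$ is not of type $(0,0)$.

For the last assertion, note that $\cfrak_T\subset\cfrak_Z$ and $\Dcal_Z^+\subset\Dcal_T^+$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

The proof rests on the next proposition, which is established in Section \ref{sec:key}.

\begin{proposition}\label{prop:key}
Consider a $\ZZ$-VHS on a smooth irreducible quasi-projective variety. There is a dense Zariski open subset $U$, with universal cover $\tilde U$, having the following property.

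Let $Z^\circ\subset U$ be a smooth connected locally closed subvariety, $\hat Z$ a connected component of its preimage in $\tilde U$, and $H\subset\GL(V_\CC)$ the corresponding algebraic monodromy group. Let $s\in\hat Z$ and $y=\varphi(s)$. Assume that $(H,y)\in\Tscr$ and that $\varphi$ restricts to a submersion $\hat Z\to Hy$. Then
\begin{equation}\label{eq:tangent}
\xi\cdot\varphi(t)\in\im d\varphi_t\qquad\text{for all }t\in\tilde U
\end{equation}
holds for every $\xi\in\Lie H$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}
Let $T$ be an irreducible component of the Zariski closure of $\bigcup_{Z\in\Nscr}Z$. It suffices to prove that $T\in\Nscr$, since there are finitely many such components.

\medskip
\textbf{Step 1. Choice of a member of $\Nscr$.}
Let $U\subset T^\sm$ be given by Proposition \ref{prop:key}. Some $Z\in\Nscr$ passes through a point of $U$ that lies on no other component of the closure. Since $Z$ is irreducible, $Z\subset T$.

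Let $Z^\circ\subset Z^\sm\cap U$ be a dense Zariski open subset over which the period map of $Z$ is a submersion to $\Dcal_Z^+$. Choose $\hat Z$, $s$ and $y$ as in the proposition. A lift $\tilde U\to\tilde S$ of the inclusion determines nested lifts of $Z$ and $T$. By Corollary \ref{cor:mono} we have $H=\Gbold_Z^\der(\CC)$, so the hypotheses of the proposition hold. Thus every $\xi\in\gfrak_Z^\der$ satisfies \eqref{eq:tangent}.

\medskip
\textbf{Step 2. The period image of $T$ has nonempty interior in $\Dcal_T^+$.}
Let $\Mbold$ be the algebraic monodromy group of $U$. It contains $\Gbold_Z^\der$, because $Z^\circ\subset U$. Put
\[
\nfrak=\{\xi\in\mfrak\ :\ \xi\text{ satisfies \eqref{eq:tangent}}\}.
\]
This linear subspace contains $\gfrak_Z^\der$. By equivariance of $\varphi$, it is stable under conjugation by the monodromy group of $U$, hence by $\Mbold$. So it is an ideal of $\mfrak$. By Theorem \ref{thm:andre}, $\mfrak$ is a semisimple ideal of the reductive Lie algebra $\gfrak_T$. We therefore have a decomposition into commuting ideals
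\[
\gfrak_T=\nfrak\oplus\nfrak'.
\]
In particular $\nfrak'\subset\cfrak_Z$. By Lemma \ref{lem:NF}, the elements of $\nfrak'$ have type $(0,0)$ for $h_s$, and so $\nfrak'\cdot y=0$. Consequently
\begin{equation}\label{eq:onto}
T_y\Dcal_T^+=\gfrak_T\cdot y=\nfrak\cdot y\subset\im d\varphi_s.
\end{equation}
Thus $\varphi:\tilde U\to\Dcal_T^+$ is a submersion at $s$.

\medskip
\textbf{Step 3. $T$ belongs to $\Nscr$.}
We have $T_y\Fl=\End(V_\CC)/F^0\End(V_\CC)$, and Griffiths transversality says that $\im d\varphi_s$ lies in $F^{-1}/F^0$. Hence \eqref{eq:onto} gives $\gfrak_T=F^{-1}\gfrak_T$. Being a real Hodge structure of weight $0$, the Lie algebra of $\Gbold_T$ is then of type $\{(-1,1),(0,0),(1,-1)\}$. So $T$ is of Shimura type.

Let $T'\supset T$ be a closed irreducible subvariety of $S$, of maximal dimension subject to $\Gbold_{T'}=\Gbold_T$. Then $T'$ is special. It has the same Hodge datum as $T$, so it is of Shimura type. Its period image contains that of $T$, so its period map is dominant by Step 2. It contains $Z$, so it is non-factor by Lemma \ref{lem:NF}. Hence $T'\in\Nscr$. As $T$ is a component of the closure of the union of the members of $\Nscr$, we conclude that $T=T'\in\Nscr$. \qed

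\subsection{Proof of Corollary \ref{cor:main}}
Under the hypothesis, $S$ is the only component of the Zariski closure. Hence $S\in\Nscr$. \qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

\subsection{Construction of $U$}
Start with a dense Zariski open subset $U$ over which $d\varphi$ has constant rank. A \emph{frame} at $t\in U$ is a linear isomorphism $p:\Vcal_t\to V_\CC$. By Theorem \ref{thm:alg}, the frames form an algebraic variety $P$ over $U$, and
\[
\theta:P\to\Fl,\qquad p\mapsto p(F_t^\bullet),
\]
is algebraic. Each frame $p$ extends uniquely to a flat trivialization near $t$, and so defines a germ of period map $\varphi_p:(U,t)\to(\Fl,\theta(p))$. By the constant rank theorem, the image of $\varphi_p$ is a germ of submanifold $X_p$. Note that $X_{gp}=gX_p$ for $g\in\GL(V_\CC)$.

For $(H,y)\in\Tscr$, put $Y=Hy$ and
\[
E(H,y)=\{p\in\theta^{-1}(y)\ :\ (Y,y)\subset X_p\}.
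\]

\begin{lemma}\label{lem:closed}
The set $E(H,y)$ is Zariski closed in $P$.
\end{lemma}

\begin{proof}
The question is Zariski local on $U$, so we may choose \'etale coordinates $u_1,\dots,u_n$. The connection lifts the $\partial/\partial u_i$ to algebraic vector fields $D_i$ on $P$, tangent to the flat trivializations. If $f$ is a regular function near $y$, then
\[
\partial^\alpha(f\circ\varphi_p)(t)=D^\alpha(f\circ\theta)(p),
\]
which is a regular function of $p\in\theta^{-1}(y)$. Write $\Mcal$ for the maximal ideal of any local ring. For each $k$, Taylor expansion of $f\circ\varphi_p$ at $t$ thus defines a linear map
\[
A_k(p):\Ocal_{\Fl,y}/\Mcal^k\longrightarrow\CC[[\tau_1,\dots,\tau_n]]/\Mcal^k
\]
whose matrix entries are regular in $p$.

In suitable analytic coordinates, $\varphi_p$ is a linear map whose rank is independent of $p$. Hence the rank $r_k$ of $A_k(p)$ is independent of $p$, and $\ker A_k(p)$ is the ideal of $X_p$ modulo $\Mcal^k$. Let $R_k:\Ocal_{\Fl,y}/\Mcal^k\to\Ocal_{Y,y}/\Mcal^k$ be the restriction map. By Krull's intersection theorem, $p\in E(H,y)$ if and only if $\ker A_k(p)\subset\ker R_k$ for all $k$. This inclusion says that the linear map $(A_k(p),R_k)$ has rank at most $r_k$, which is a Zariski closed condition.
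\end{proof}

Conjugate pairs $(H,y)$ give varieties $E(H,y)$ that are isomorphic over $U$. By Lemma \ref{lem:types}, only finitely many of them need be considered. Remove from $U$ the Zariski closures of the images of their irreducible components that do not dominate $U$. This defines the open set of the proposition. Every irreducible component of every $E(H,y)$ now dominates $U$.

A dominant morphism of irreducible varieties is a submersion on a dense Zariski open subset, and such a subset is also dense in the classical topology. Therefore:
\begin{equation}\label{eq:open}
\begin{gathered}
\text{the image in $U$ of any nonempty open subset}\\
\text{of $E(H,y)$ has nonempty interior.}
\end{gathered}
\end{equation}

\subsection{The germ of deformations}
Let $Z^\circ$, $\hat Z$, $H$, $s$ and $y$ be as in the proposition, and put $Y=Hy$.

Let $z\in\hat Z$. By the constant rank theorem, we can choose a connected open neighbourhood $B$ of $z$ in $\tilde U$, embedded in $U$, and a coordinate neighbourhood $O$ of $\varphi(z)$ in $\Fl$, such that $\varphi$ is a submersion of $B$ onto a submanifold
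\[
X=\{f_1=\dots=f_m=0\}\subset O,
\]
where the $f_i$ are some of the coordinates. Choose also a connected open neighbourhood $Y^\circ$ of $\varphi(z)$ in $Y$ and an open neighbourhood $N$ of $1$ in $\GL(V_\CC)$, with $NY^\circ\subset O$. Put
\[
\Omega=\{g\in N\ :\ gY^\circ\subset X\}.
\]
This is an analytic subset of $N$, being the common zero set of the holomorphic functions $g\mapsto f_i(gy')$, $y'\in Y^\circ$. By the identity theorem on $Y^\circ$, for any one point $y'\in Y^\circ$ we have
\begin{equation}\label{eq:germ}
\Omega=\{g\in N\ :\ g\text{ maps the germ }(Y,y')\text{ into }X\}.
\end{equation}
Take $y'=\varphi(z)$. Since $\hat Z\to Y$ is a submersion, we get $1\in\Omega$. We also see that the germ $\Omega_z=(\Omega,1)$ depends only on the germs of $X$ and $Y$ at $\varphi(z)$, and not on our choices.

\begin{lemma}\label{lem:invariant}
The germ $\Omega_z$ is independent of $z\in\hat Z$. For each $\xi\in\Lie H$, its ideal $I$ in the ring $\Ocal$ of holomorphic germs at $1\in\GL(V_\CC)$ is stable under the derivation
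\[
(\partial_\xi a)(g)=\frac{d}{d\tau}\Big|_{\tau=0}a\big(e^{\tau\xi}ge^{-\tau\xi}\big).
\]
\end{lemma}

\begin{proof}
The choices of $B$, $O$, $Y^\circ$ and $N$ made at $z$ are also valid at all nearby points of $\hat Z$. So $z\mapsto\Omega_z$ is locally constant, and therefore constant.

Let $\delta$ be a deck transformation preserving $\hat Z$ whose monodromy $\gamma$ lies in $H$. We have $\varphi\circ\delta=\gamma\circ\varphi$ and $\gamma Y=Y$. Hence \eqref{eq:germ} gives
\[
\gamma\,\Omega_z\,\gamma^{-1}=\Omega_{\delta z}=\Omega_z.
\]
These elements $\gamma$ are Zariski dense in $H$, by the definition of $H$.

Conjugation fixes $1$, so it defines an algebraic action of $H$ on each finite-dimensional space $\Ocal/\Mcal^k$. The image of $I$ in this space is stable under the elements $\gamma$, hence under $H$, hence under $\Lie H$. By Krull's intersection theorem,
\[
\partial_\xi I\subset\bigcap_k(I+\Mcal^k)=I.\qedhere
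\]
\end{proof}

From now on we take $z=s$.

\begin{lemma}\label{lem:sweep}
For every open neighbourhood $N'\subset N$ of $1$, the set $(\Omega\cap N')y$ has nonempty interior in $X$.
\end{lemma}

\begin{proof}
For $t\in B$, let $p_t$ be the frame given by the flat trivialization over $\tilde U$. The frames $g^{-1}p_t$, with $t\in B$ and $g\in N'$, form an open subset of $P$. The period germ attached to $g^{-1}p_t$ is that of $g^{-1}\varphi$ at $t$. So, by \eqref{eq:germ},
\[
g^{-1}p_t\in E(H,y)\quad\Longleftrightarrow\quad\varphi(t)=gy\ \text{ and }\ g\in\Omega.
\]
These conditions hold for $(t,g)=(s,1)$. By \eqref{eq:open}, there is then a nonempty open set of points $t\in B$ with $\varphi(t)\in(\Omega\cap N')y$. The lemma follows because $\varphi:B\to X$ is open.
\end{proof}

\subsection{End of the proof}
Let $\xi\in\Lie H$, viewed as a vector field on $\Fl$. The functions $a_i(g)=f_i(gy)$ vanish on $\Omega$. By Lemma \ref{lem:invariant}, the functions $\partial_\xi a_i$ vanish on $\Omega\cap N'$ for some open neighbourhood $N'\subset N$ of $1$. For $g\in\Omega\cap N'$, the chain rule gives
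\[
0=(\partial_\xi a_i)(g)=(\xi f_i)(gy)+\frac{d}{d\tau}\Big|_{\tau=0}f_i\big(ge^{-\tau\xi}y\big).
\]
The last term is zero, because $e^{-\tau\xi}y\in Y^\circ$ for small $\tau$ and $gY^\circ\subset X$. Thus each $\xi f_i$ vanishes on $(\Omega\cap N')y$. By Lemma \ref{lem:sweep} and the identity theorem, it vanishes on the connected manifold $X$.

So $\xi$ is tangent to $X$. In other words, the holomorphic section of the vector bundle $\coker d\varphi$ defined by $t\mapsto\xi\cdot\varphi(t)$ vanishes on $B$. Since $\tilde U$ is connected, this section vanishes everywhere, which is \eqref{eq:tangent}. \qed

\end{document}
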